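# A short proof that Green metrics on hyperbolic groups are strongly hyperbolic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nica and Špakula proved that the Green metric of a symmetric, finitely supported random walk on a non-elementary hyperbolic group is strongly hyperbolic. Their proof quotes Ancona's inequality and the strong Ancona inequalities. We give a short proof that quotes neither, starting from slim triangles and Kesten's spectral gap. Ancona's inequality follows from a single union bound. Strong hyperbolicity then follows from one first-passage identity, evaluated at three points. We also prove the companion theorem for CAT(−1) spaces directly from triangle comparison.

## 1. Introduction

In a metric space, write $|x,y|$ for the distance and
$$(x,y)_o=\tfrac12\big(|x,o|+|y,o|-|x,y|\big)$$
for the Gromov product. The space is *strongly hyperbolic with parameter $\varepsilon>0$* if
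$$e^{-\varepsilon(x,y)_o}\le e^{-\varepsilon(x,z)_o}+e^{-\varepsilon(z,y)_o}\qquad\text{for all }x,y,z,o. \tag{1}$$

Let $\Gamma$ be a non-elementary hyperbolic group, and let $\mu$ be a symmetric probability measure whose support is a finite generating set of $\Gamma$. Consider the random walk with transition probabilities $P(x,y)=\mu(x^{-1}y)$. Let $F(x,y)$ be the probability that the walk started at $x$ ever visits $y$, time $0$ included. The *Green metric* [BB] is $|x,y|=-\log F(x,y)$.

**Theorem A** (Nica–Špakula [NS, Theorems 1.3 and 6.1]). *The Green metric on $\Gamma$ is strongly hyperbolic.*

### Previous proofs

The proof in [NS] rests on three quoted results:

- Ancona's inequality [A], which says that the Green function is almost multiplicative along word geodesics;
- the resulting Gromov hyperbolicity of the Green metric [BHM];
- the strong Ancona inequalities [G, Theorem 2.9], which say that cross-ratios of the Green function tend to $1$ exponentially fast.

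The difficulty lies in these inputs. The most economical complete route I know is the alternative indicated in [NS], through Izumi, Neshveyev and Okayasu [INO, §§2–3]. It has four stages.

1. Prove Ancona's inequality for the walk killed outside a domain, uniformly in the domain. This uses an induction along the geodesic, Green functions at auxiliary spectral parameters, and the resolvent equation.
2. Deduce a Harnack inequality at infinity for positive harmonic functions vanishing at infinity in a cone.
3. Iterate it to get exponential decay of oscillations, following Anderson–Schoen [AS] and Ledrappier [L].
4. Transfer the estimate from the word metric to the Green metric.

Gouëzel and Lalley [GL] and Gouëzel [G] replace the first stage by a recursive use of superexponential bounds for paths that avoid balls. They too obtain the strong inequalities from Ancona inequalities in subdomains. Their results hold up to the spectral radius, which Theorem A does not require and which I do not claim. Ancona's inequality has been extended beyond hyperbolic groups in [GGPY] and [LY].

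### What is new

The theorem is not new. The proof has two simplifications.

- **Ancona's inequality by one union bound** (Lemma 1). If $p$ is near a geodesic from $x$ to $y$, then *every* path from $x$ to $y$ contains a subpath whose length pays for moving both of its endpoints to $p$. Summing over that subpath gives a geometric series. No Green function estimate is iterated, and there is no resolvent equation.
- **No inequalities in subdomains and no Harnack inequality at infinity** (Lemma 3). The decay of oscillations comes from the ordinary first-passage identity. The argument takes place in the Green metric itself, so no final transfer is needed.

Some underlying ideas are inherited. That detours are long, and long paths have small weight, is the principle behind earlier proofs of Ancona's inequality; see in particular [GGPY]. Contracting an oscillation on nested sets is the scheme of [AS, L, INO], which we carry out with Doob's conditioning and Doeblin's common-mass argument. On manifolds, the equivalence of Ancona's inequality with a boundary Harnack inequality is noted in [BH, §2.2]. Lemma 2(a) is known [BHM], and we include its short proof.

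Sections 2–5 prove Theorem A. Section 6 is independent and proves the CAT(−1) theorem of [NS].

## 2. Standard facts

Let $d$ be the word metric for the generating set $S=\operatorname{supp}\mu$. For each pair of points fix a word geodesic $[x,y]=[y,x]$, regarded as a set of vertices. In Sections 2–5, $|x,y|$ and $(x,y)_o$ always refer to the Green metric.

We use two classical results.

- **Slim triangles** [GH]. There is an integer $\Delta\ge1$ such that, for all $x,y,z$, each vertex of $[x,y]$ is within word distance $\Delta$ of $[x,z]\cup[z,y]$.
- **Kesten's theorem** [K]. Since $\Gamma$ is non-amenable, $P$ has norm $\rho<1$ on $\ell^2(\Gamma)$. In particular, $P^n(x,y)\le\rho^n$.

The Green function $G(x,y)=\sum_{n\ge0}P^n(x,y)$ is therefore finite. It is the total weight of all paths from $x$ to $y$, where the weight of a path is the product of its transition probabilities. It is symmetric, and $G(y,y)$ does not depend on $y$. The Markov property gives $G(x,y)=F(x,y)G(y,y)$ and $F(x,y)\ge F(x,z)F(z,y)$, the latter being the triangle inequality. By definition,
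$$e^{2(x,y)_p}=\frac{F(x,y)}{F(x,p)F(p,y)}=G(p,p)\,\frac{G(x,y)}{G(x,p)G(p,y)}. \tag{2}$$

Put $L=1/\min_{s\in S}\mu(s)$, so that $L\ge \#S\ge2$. Adjacent vertices are at Green distance at most $\log L$. Applying $G(x,u)P(u,v)\le G(x,v)$ along a geodesic gives
$$G(x,u)\le L^{d(u,p)}G(x,p)\qquad\text{for all }x,u,p. \tag{3}$$

## 3. Ancona's inequality

**Lemma 1.** *For each integer $r\ge0$ there is a constant $C_r$ such that $(x,y)_p\le C_r$ whenever $d(p,[x,y])\le r$.*

*Proof.* Fix an integer $N\ge1$ with $\rho^NL^{6\Delta}<1$. Let $B_k$ be the closed word ball about $p$ of radius $R_k=r+N+(k+2)\Delta$.

**Claim.** *Every path from $x$ to $y$ contains, for some $k\ge0$, a subpath of exactly $kN$ steps with both endpoints in $B_k$.*

Write $D(u,v)=d(p,[u,v])$. By slimness,
$$\min\{D(u,w),D(w,v)\}\le D(u,v)+\Delta\qquad\text{for all }u,v,w. \tag{4}$$
Let $z_0$ be a point of the path nearest to $p$ in the word metric. By (4), after reversing the path and exchanging $x$ and $y$ if necessary, $D(z_0,y)\le r+\Delta$. Let $z_0,z_1,\dots,z_m$ be the positions of the path every $N$ steps from $z_0$ onward, for as long as the path lasts, and put $z_{m+1}=y$.

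Take the largest $k\in\{0,\dots,m\}$ with $D(z_k,y)\le r+(k+1)\Delta$. Then
$$D(z_k,z_{k+1})\le r+(k+2)\Delta .$$
This is clear if $k=m$. Otherwise it follows from (4), because $D(z_{k+1},y)>r+(k+2)\Delta$. Since $d(z_k,z_{k+1})\le N$, we get $d(p,z_0)\le d(p,z_k)\le R_k$. The subpath from $z_0$ to $z_k$ proves the claim.

Now sum the weights of paths, using first the claim and then (3) and Kesten's bound:
$$
\begin{aligned}
G(x,y)&\le\sum_{k\ge0}\ \sum_{u,v\in B_k}G(x,u)\,P^{kN}(u,v)\,G(v,y)\\
&\le G(x,p)\,G(p,y)\sum_{k\ge0}\rho^{kN}\Big(\sum_{u\in B_k}L^{d(u,p)}\Big)^2 .
\end{aligned}
$$
A word sphere of radius $j$ has at most $L^j$ points, so the inner sum is at most $(R_k+1)L^{2R_k}\le L^{3R_k}$. The last series is therefore at most
$$L^{6R_0}\sum_{k\ge0}\big(\rho^NL^{6\Delta}\big)^k,$$
which is finite and independent of $x,y,p$. Conclude by (2). ∎

## 4. Coarse geometry of the Green metric

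**Lemma 2.** *There is $\delta>0$ such that the following hold for all $o,x,y,z\in\Gamma$.*

*(a) $(x,y)_o\ge\min\{(x,z)_o,(z,y)_o\}-\delta$.*

*(b) If $0\le t\le|o,x|$, there is $p\in\Gamma$ with $t\le(x,p)_o\le|o,p|\le t+\delta$.*

*Proof.* Let $C=C_{\Delta+1}$ and $\delta=3C+\log L$.

(a) Let $p$ be the last vertex of $[x,y]$, starting from $x$, within word distance $\Delta$ of $[o,x]$. Either $p=y$ or the next vertex is within $\Delta$ of $[o,y]$. By Lemma 1, both $(o,x)_p$ and $(o,y)_p$ are at most $C$. The identity
$$(u,v)_o=|o,p|+(u,v)_p-(o,u)_p-(o,v)_p$$
then gives $(x,y)_o\ge|o,p|-2C$. On the other hand, $p$ is within $\Delta$ of $[x,z]$ or of $[z,y]$. So the same identity and Lemma 1 give $\min\{(x,z)_o,(z,y)_o\}\le|o,p|+C$.

(b) As $p$ runs along $[o,x]$, the product $(x,p)_o$ goes from $0$ to $|o,x|$, changing by at most $\log L$ at each step. Take the first $p$ with $(x,p)_o\ge t$. Then
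$$(x,p)_o\le|o,p|=(x,p)_o+(o,x)_p\le t+\log L+C.\qquad∎$$

## 5. Proof of Theorem A

Fix $o,x,y\in\Gamma$ and put
$$a=(x,y)_o,\qquad U(t)=\{w\in\Gamma:(x,w)_o\ge t\},\qquad h(w)=e^{2((w,y)_o-a)}.$$
The function $h$ is bounded, since $(w,y)_o\le|o,y|$. For $t\le|o,x|$ the set $U(t)$ contains $x$, and we write
$$\omega(t)=\sup_{U(t)}h-\inf_{U(t)}h.$$
Set $\theta=1-e^{-4\delta}+e^{-6\delta}\in(0,1)$.

**Lemma 3.** *If $a+5\delta\le t\le|o,x|$, then $\omega(t)\le\theta\,\omega(t-5\delta)$.*

The idea is that a walk started anywhere in $U(t)$, and conditioned to reach $o$, has a definite chance of visiting one fixed point $p$ before it leaves $U(t-4\delta)$.

*Proof.* Take $p$ from Lemma 2(b). If $w\in U(t)$, Lemma 2(a) gives $(w,p)_o\ge t-\delta$. If $s\notin U(t-4\delta)$, it gives
$$\min\{(x,p)_o,(p,s)_o\}\le(x,s)_o+\delta<t-3\delta,$$
and hence $(s,p)_o<t-3\delta$. Since $(v,o)_p=|o,p|-(v,p)_o$ for every $v$, we obtain
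$$(w,o)_p\le2\delta\ \text{ for }w\in U(t),\qquad (s,o)_p\ge3\delta\ \text{ for }s\notin U(t-4\delta). \tag{5}$$

Let $T=\{p\}\cup\big(\Gamma\setminus U(t-4\delta)\big)$. This set contains $o$ and $y$, because $(x,o)_o=0\le(x,y)_o<t-4\delta$.

Fix $w\in U(t)$. For $s\in T$, let $H(s)$ be the probability that the walk from $w$ visits $T$ and first does so at $s$, time $0$ included. By the strong Markov property, $F(w,v)=\sum_{s\in T}H(s)F(s,v)$ for every $v\in T$. With $\pi(s)=H(s)F(s,o)/F(w,o)$, this reads
$$\frac{F(w,v)}{F(w,o)}=\sum_{s\in T}\pi(s)\,\frac{F(s,v)}{F(s,o)}\qquad(v\in T).$$
We use this identity at three points.

- At $v=o$, it says that $\pi$ is a probability measure.
- At $v=y$, it says by (2) that $h(w)=\sum_s\pi(s)h(s)$.
- At $v=p$, it gives by (2) and (5)
$$e^{-4\delta}\le e^{-2(w,o)_p}=\sum_s\pi(s)\,e^{-2(s,o)_p}\le\pi(p)+e^{-6\delta}.$$
Thus $\pi(p)\ge1-\theta$.

If $H(s)>0$, then either $s=p$ or $s$ is adjacent to a point of $U(t-4\delta)$. Each step has Green length at most $\delta$, so $\pi$ is supported in $U(t-5\delta)$. Removing mass $1-\theta$ from $\pi$ at $p$ leaves a nonnegative measure of mass $\theta$. Therefore
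$$\theta\inf_{U(t-5\delta)}h\ \le\ h(w)-(1-\theta)h(p)\ \le\ \theta\sup_{U(t-5\delta)}h .$$
Since $p$ does not depend on $w$, the lemma follows. ∎

*Proof of Theorem A.* Given a fourth point $z$, put $A=(x,z)_o-a$ and $B=(z,y)_o-a$. Inequality (1) becomes
$$1\le e^{-\varepsilon A}+e^{-\varepsilon B}.$$
Exchanging $x$ and $y$ if necessary, assume $A\ge B$. Assume also $B>0$, since otherwise there is nothing to prove. By Lemma 2(a), $B\le\delta$.

Let $k=\lfloor A/(5\delta)\rfloor$, and suppose first that $k\ge1$. For $w\in U(a+5\delta)$, Lemma 2(a) forces $(w,y)_o\le a+\delta$. Hence $\omega(a+5\delta)\le e^{2\delta}$. Both $x$ and $z$ lie in $U(a+5k\delta)$, since $a+5k\delta\le(x,z)_o\le|o,x|$. Applying Lemma 3 a total of $k-1$ times gives
$$2B\le e^{2B}-1=h(z)-h(x)\le\omega(a+5k\delta)\le e^{2\delta}\theta^{k-1}.$$
The bound $2B\le e^{2\delta}\theta^{k-1}$ also holds when $k=0$, because $B\le\delta$. So in all cases
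$$B\le Me^{-\lambda A},\qquad\text{where }\ M=\frac{e^{2\delta}}{2\theta^2},\quad\lambda=\frac{\log(1/\theta)}{5\delta}.$$
Take $\varepsilon=\min\{\lambda,1/M\}$, which depends only on $\delta$. Then
$$1-e^{-\varepsilon B}\le\varepsilon B\le e^{-\lambda A}\le e^{-\varepsilon A}.\qquad∎$$

**Remark.** The applications in [NS] also use that the Green metric is roughly geodesic. This follows from Lemma 2. Let $p_t$ be given by part (b), with $p_0=o$ and $p_{|o,x|}=x$. Part (a) gives $(p_s,p_t)_o\ge\min\{s,t\}-\delta$. Together with the triangle inequality, this yields $|s-t|-\delta\le|p_s,p_t|\le|s-t|+4\delta$.

## 6. CAT(−1) spaces

**Theorem B** ([NS, Theorems 1.2 and 5.1]). *Every CAT(−1) space is strongly hyperbolic with parameter $1$.*

The proof in [NS] uses the four-point characterization of CAT(−1) spaces, the distance formula in the upper half-plane, and several applications of Ptolemy's inequality. We use only the defining triangle comparison and the law of cosines. The half-angle form of that law appears in Bourdon's treatment of the boundary [Bo].

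*Proof.* Let $p$ lie on the geodesic from $x$ to $y$, and put $a=|x,p|$ and $b=|p,y|$. We claim that for every $z$,
$$e^{|z,p|}\le e^{|z,x|-a}+e^{|z,y|-b}. \tag{6}$$
By triangle comparison it suffices to prove this in $\mathbb H^2$. Put $c=|z,p|$ and $\ell=|z,x|$. We may assume $a,b,c>0$, as (6) is otherwise trivial. Let $\varphi$ be the angle at $p$ between $x$ and $z$, and let $s=\sin^2(\varphi/2)$. The law of cosines reads
$$\cosh\ell=s\cosh(a+c)+(1-s)\cosh(a-c).$$
So $\cosh\ell-1\ge s\,(\cosh(a+c)-1)$, that is,
$$e^{\ell}(1-e^{-\ell})^2\ge s\,e^{a+c}(1-e^{-(a+c)})^2.$$
Since $\ell\le a+c$, it follows that $e^{|z,x|-a}\ge s\,e^c$. The same argument for $y$, with angle $\pi-\varphi$, gives $e^{|z,y|-b}\ge(1-s)e^c$. Adding these proves (6).

Now let $x,y,z,o$ be given. Choose $p$ on the geodesic from $x$ to $y$ so that
$$a-b=\tfrac12\big(|z,x|-|z,y|+|o,x|-|o,y|\big).$$
This is possible because the right side has absolute value at most $|x,y|$. Write (6) for $z$ and for $o$ as $e^{|z,p|}\le\alpha+\beta$ and $e^{|o,p|}\le\alpha'+\beta'$. Our choice of $p$ says exactly that $\alpha\alpha'=\beta\beta'$. Hence
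$$e^{|z,o|}\le(\alpha+\beta)(\alpha'+\beta')=\big(\sqrt{\alpha\beta'}+\sqrt{\beta\alpha'}\big)^2 .$$
Taking square roots and using $a+b=|x,y|$ gives
$$e^{(|x,y|+|z,o|)/2}\le e^{(|x,z|+|y,o|)/2}+e^{(|z,y|+|x,o|)/2}.$$
Dividing by $e^{(|x,o|+|y,o|+|z,o|)/2}$ gives (1) with $\varepsilon=1$. ∎

## References

[A] A. Ancona, *Théorie du potentiel sur les graphes et les variétés*, Lecture Notes in Math. 1427, Springer, 1990, 1–112.

[AS] M. Anderson and R. Schoen, *Positive harmonic functions on complete manifolds of negative curvature*, Ann. of Math. 121 (1985), 429–461.

[BB] S. Blachère and S. Brofferio, *Internal diffusion limited aggregation on discrete groups having exponential growth*, Probab. Theory Related Fields 137 (2007), 323–343.

[BH] Y. Benoist and D. Hulin, *Bounded harmonic maps*, arXiv:2303.16673.

[BHM] S. Blachère, P. Haïssinsky and P. Mathieu, *Harmonic measures versus quasiconformal measures for hyperbolic groups*, Ann. Sci. Éc. Norm. Supér. 44 (2011), 683–721.

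[Bo] M. Bourdon, *Structure conforme au bord et flot géodésique d'un CAT(−1)-espace*, Enseign. Math. 41 (1995), 63–102.

[G] S. Gouëzel, *Local limit theorem for symmetric random walks in Gromov-hyperbolic groups*, J. Amer. Math. Soc. 27 (2014), 893–928.

[GGPY] I. Gekhtman, V. Gerasimov, L. Potyagailo and W. Yang, *Martin boundary covers Floyd boundary*, arXiv:1708.02133.

[GH] É. Ghys and P. de la Harpe (eds.), *Sur les groupes hyperboliques d'après Mikhael Gromov*, Progr. Math. 83, Birkhäuser, 1990.

[GL] S. Gouëzel and S. P. Lalley, *Random walks on co-compact Fuchsian groups*, arXiv:1107.5591.

[INO] M. Izumi, S. Neshveyev and R. Okayasu, *The ratio set of the harmonic measure of a random walk on a hyperbolic group*, Israel J. Math. 163 (2008), 285–316.

[K] H. Kesten, *Full Banach mean values on countable groups*, Math. Scand. 7 (1959), 146–156.

[L] F. Ledrappier, *Some asymptotic properties of random walks on free groups*, CRM Proc. Lecture Notes 28, Amer. Math. Soc., 2001, 117–152.

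[LY] K. Liu and W. Yang, *Ancona inequalities along generic geodesic rays*, arXiv:2509.11279.

[NS] B. Nica and J. Špakula, *Strong hyperbolicity*, Groups Geom. Dyn. 10 (2016), 951–964; arXiv:1408.0250.
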